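# Approximation schemes for the growth rate of bilinear systems and of MSO-definable families of sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenfeld proved that the growth rate of a nonnegative bilinear system can be approximated from above, and Bui later proved that it is computable. We prove computability for coefficients of arbitrary sign, answering a question of Rosenfeld. Our algorithm is a fully polynomial-time approximation scheme in every fixed dimension. For nonnegative systems we also give a polynomial-time approximation scheme in unbounded dimension. In particular, the growth rate over trees of any fixed MSO-definable family of sets can be computed within a factor $1+\varepsilon$ in time polynomial in $1/\varepsilon$. The main tool is a growth inequality with sharp exponents and a constant depending only on the dimension. We also prove a Berger–Wang formula for arbitrary signs, and a conjecture of Bui in sharp form.

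## 1. Introduction

A *system* of dimension $d$ consists of a finite nonempty set $\mathcal B$ of bilinear maps $\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ and a finite nonempty set $\mathcal S\subset\mathbb R^d$. A *term* $T$ is an ordered binary tree whose leaves are labelled by $\mathcal S$ and whose internal nodes, each with two children, are labelled by $\mathcal B$. Write $|T|$ for its number of leaves and $[T]\in\mathbb R^d$ for its value. Let $\|\cdot\|$ be the Euclidean norm. Given an output matrix $F$, put

$$g(n)=\max_{|T|=n}\|[T]\|,\qquad \lambda=\limsup_{n\to\infty} g(n)^{1/n},\qquad \rho=\limsup_{n\to\infty}\max_{|T|=n}\|F[T]\|^{1/n}.$$

With one map $B$, one vector $V_0$ and a row vector $F$, the number $\rho$ is the growth rate $\rho(B,V_0,F)$ of [R1]. Taking $F$ to be the identity gives $\lambda$.

### Previous results

- Building on Rote [Ro], Rosenfeld [R1] expressed the growth rate over trees of any MSO-definable family as the $\rho$ of a nonnegative system. His main theorem is that $\rho$ is upper semi-computable for nonnegative systems.
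- For nonnegative $B$ and a strictly positive starting vector, Bui [B2] proved that $g(n)/\lambda^n$ lies between $cn^{-r}$ and $Cn^{r'}$, with constants and exponents depending on the coefficients. This approximates $\lambda$ by enumerating exponentially many terms in $1/\varepsilon$.
- For all nonnegative systems, Bui [B3] proved that $\lambda$ is computable, by means of a Berger–Wang formula. To my knowledge this is the strongest previous improvement of Rosenfeld's theorem.
- Rosenfeld [R2] reduced the joint spectral radius to $\lambda$. Thus "$\lambda\le1$" is undecidable. Unless P = NP, there is also no approximation algorithm polynomial in both the input length and $1/\varepsilon$, even for nonnegative systems (see also [BN]).

In [R2] Rosenfeld asked whether $\lambda$ is computable for arbitrary signs, leaving even upper semi-computability open. He also asked whether $\lambda=0$ is decidable, possibly in polynomial time.

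### New results

Algorithmic inputs are rational and listed in full, with total bit length $L$. An *$\varepsilon$-approximation*, where $1/\varepsilon$ is a positive integer, is a rational $a$ with $a\le\rho\le(1+\varepsilon)a$. All algorithms are deterministic, and time counts bit operations.

**Theorem 1 (arbitrary signs).** For any rational system and output matrix, an $\varepsilon$-approximation can be computed in time $(2/\varepsilon)^{O(d)}L^{O(1)}$.

**Theorem 2 (unbounded dimension).** For a nonnegative rational system with one map, one starting vector and nonnegative $F$, an $\varepsilon$-approximation can be computed in time $(2d)^{O(1/\varepsilon)}L^{O(1)}$.

Theorem 1 answers Rosenfeld's computability question. Since $a=0$ exactly when $\rho=0$, vanishing is decidable in general, and in polynomial time in the setting of Theorem 2. Both running times appear to be new even for positive systems. I do not obtain the running time of Theorem 2 for arbitrary signs.

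The dependence on $1/\varepsilon$ in Theorem 1 cannot be made polylogarithmic.

**Theorem 3.** Unless P = NP, no algorithm computes an $\varepsilon$-approximation in time polynomial in $L$ and $\log(1/\varepsilon)$, even for nonnegative systems of dimension $24$ with one map and one starting vector.

Both algorithms rest on the next inequality. Call a system *normalized* if $\|s\|\le1$ and $\|B(x,y)\|\le\|x\|\|y\|$ for all $s\in\mathcal S$, $B\in\mathcal B$ and $x,y\in\mathbb R^d$. Then $g(n)\le1$ and $\lambda\le1$. Dividing all maps and vectors by a large $M$ normalizes any system and divides $\lambda$ by $M^2$.

**Theorem 4.** Let $D=2^{d-1}$. For every normalized real system of dimension $d$, every $\alpha\in(0,1]$ with $\alpha\ge\lambda$, and every $n\ge1$,

$$g(n)\le (10d^2)^D\,n^{\lfloor D/2\rfloor}\,\alpha^{\,n-D}.$$

For each $d$, the exponents of $n$ and of $\alpha$ are best possible.

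The analogous uniform bound for matrix products was conjectured by Epperlein and Wirth [EW] and recently proved by Colbrook and Stepaniants [CS, Theorem 2.1]. We do not use their result, but we too start from a norm built from all products, an idea of Rota and Strang.

A *context* $P$ is a term with one leaf replaced by a hole, and $|P|$ counts its other leaves. Its value is $M_Px$ when $x$ is placed in the hole, for a matrix $M_P$. For one nonnegative map $B(x,y)_i=\sum c_{ijl}x_jy_l$, the *dependency digraph* has arcs $i\to j$ and $i\to l$ whenever $c_{ijl}>0$. A coordinate is *accessible* if it is nonzero in some value.

**Theorem 5.**

(a) For any real system, let $E$ be the span of the values and let $\operatorname{sr}$ denote spectral radius. Then
$$\lambda=\sup_{|P|\ge1}\operatorname{sr}(M_P|_E)^{1/|P|}.$$

(b) Take a nonnegative system with one map and all coordinates accessible. If every path of the dependency digraph meets at most $h$ strongly connected components, then $g(n)=O(n^{\lfloor 2^{h-2}\rfloor}\lambda^n)$. The exponent is best possible.

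Part (a) removes the sign condition from the formula of [B3]. Part (b) was conjectured in [B2], for positive starting vectors and with a larger exponent.

**Corollary 6.** Fix an $\mathrm{MSO}_1$ formula $\Psi(X)$, and fix the class of trees or the class of graphs of clique-width at most $k$. Let $m(n)$ be the maximum number of sets satisfying $\Psi$ in an $n$-vertex graph of the class, and let $\gamma=\limsup m(n)^{1/n}$. Then $\gamma$ can be computed within a factor $1+\varepsilon$ in time polynomial in $1/\varepsilon$. Moreover, $m(n)=O(n^r\gamma^n)$ for an integer $r$ computable from $\Psi$ and $k$.

## 2. The uniform inequality

Put $r_i=\lfloor2^{i-1}\rfloor$, so that $r_0,r_1,r_2,r_3,\ldots=0,1,2,4,\ldots$. For an internal node $u$ of a term with $n$ leaves, let $l_u$ and $m_u$ be the numbers of leaves in its two child subterms. Then

$$\sum_u(l_um_u)^{r_{i-1}}\le n^{r_i}\qquad(i\ge1).\tag{1}$$

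For $i=1$ the sum is $n-1$. For $i\ge2$, use $r_{i-1}\ge1$ and $\sum_u l_um_u=\binom n2$, which counts pairs of leaves by their lowest common ancestor.

**Proof of Theorem 4.** The case $\alpha=1$ is trivial, so by continuity we may assume $\lambda<\alpha<1$. The span of the values is closed under $\mathcal B$, and the claimed bound increases with $d$. We may therefore assume that the values span $\mathbb R^d$.

*Step 1: a submultiplicative norm.* Write $x\circ y=B(x,y)/\alpha$, where $B$ stands for any member of $\mathcal B$. Under these rescaled maps, $T$ has value $\widehat T=\alpha^{1-|T|}[T]$.

The vectors $\widehat T$ form a bounded spanning set closed under $\circ$. Their closed absolutely convex hull is thus the unit ball of a norm $N$ with

$$N(x\circ y)\le N(x)N(y).$$

Dividing $N$ by $\max_{s\in\mathcal S}N(s)\in(0,1]$ preserves this inequality. So assume $\max_s N(s)=1$. By submultiplicativity, $N(\widehat T)\le1$ for every $T$.

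*Step 2: a flag of subspaces.* By John's theorem, a centrally symmetric convex body in $\mathbb R^d$ lies between an ellipsoid $\mathcal E$ and $\sqrt d\,\mathcal E$. So there are orthonormal coordinates $x_0,\dots,x_{d-1}$ and numbers $0<a_0\le\dots\le a_{d-1}$ with

$$N(x)\le\Big(\sum_j x_j^2/a_j^2\Big)^{1/2}\le\sqrt d\,N(x).$$

For $0\le i<d$, let $U_i=\{x:x_j=0\text{ for all }j\ge i\}$ and define

$$q_i(x)=\min_{z\in U_i}N(x-z),\qquad p_i(x)=\max_{j\le i}a_jq_j(x).$$

The $q_i$ are seminorms with $N=q_0\ge q_1\ge\cdots$, and

$$|x_i|/\sqrt d\le a_iq_i(x)\le\|x\|.\tag{2}$$

The left inequality holds because subtracting $z\in U_i$ does not change $x_i$. For the right one, take $z$ to be the orthogonal projection of $x$ onto $U_i$.

*Step 3: $\log(1+q_i)$ is almost subadditive.* Let $i\ge1$ and $N(x),N(y)\le1$. Choose $z,w\in U_i$ with $N(x-z)=q_i(x)$ and $N(y-w)=q_i(y)$. For $j<i$,

$$q_j(z)\le q_j(x)+q_i(x)\le2q_j(x).$$

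By (2), $\|z\|\le2d\,p_{i-1}(x)$, and likewise $\|w\|\le 2d\,p_{i-1}(y)$. Applying (2) again,

$$q_i(z\circ w)\le\eta:=\frac{4d^2}{\alpha a_i}\,p_{i-1}(x)\,p_{i-1}(y).$$

Now use the identity

$$x\circ y=(x-z)\circ y+x\circ(y-w)-(x-z)\circ(y-w)+z\circ w.$$

Bounding $q_i$ by $N$ on the first three summands gives

$$1+q_i(x\circ y)\le(1+q_i(x))(1+q_i(y))+\eta.$$

The product on the right is at least $1$, so

$$\log(1+q_i(x\circ y))\le\log(1+q_i(x))+\log(1+q_i(y))+\eta.\tag{3}$$

*Step 4: induction along the flag.* Put $\kappa=10d^2/\alpha$. We claim that every term with $n$ leaves satisfies

$$p_i(\widehat T)\le\kappa^{2^i-1}n^{r_i}.\tag{4}$$

Applying (2) to an $s\in\mathcal S$ with $N(s)=1$ gives $a_0\le1$. This proves (4) for $i=0$.

Assume (4) for $i-1$ and all terms, and sum (3) over the internal nodes of $T$. By (2), each leaf contributes at most $1/a_i$. Using (1), we get

$$a_i\log(1+q_i(\widehat T))\le n+\frac{4d^2}{\alpha}\kappa^{2^i-2}n^{r_i}.$$

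We have $q_i(\widehat T)\le1$, and $q\le2\log(1+q)$ on $[0,1]$. Hence

$$a_iq_i(\widehat T)\le2n+\frac{8d^2}{\alpha}\kappa^{2^i-2}n^{r_i}\le\kappa^{2^i-1}n^{r_i},$$

which proves (4).

Finally, (2) and (4) give $\|\widehat T\|\le d\,p_{d-1}(\widehat T)\le d\,\kappa^{D-1}n^{\lfloor D/2\rfloor}$. Multiplying by $\alpha^{n-1}$ proves the inequality.

*Sharpness.* For the exponent of $n$, normalize the following example from [B2]:

$$s=(1,\dots,1),\qquad B(x,y)=(x_1y_1,\ x_1y_2+x_2y_1,\ x_2y_2,\ \dots,\ x_{d-1}y_{d-1}).\tag{5}$$

All values of (5) are polynomially bounded, and $\lambda=1$. For $d\ge2$, a large perfect binary tree with $n$ leaves has last coordinate $(n/2^{d-2})^{2^{d-2}}$. For $d=1$, $g(n)=1$.

For the exponent of $\alpha$, take $s=e_1$ and $B(x,y)=(0,x_1y_1,\dots,x_{d-1}y_{d-1})$. This system is normalized, with $g(D)=1$ and $\lambda=0$. Letting $\alpha\to0$ shows that $\alpha^{n-D}$ cannot be replaced by $\alpha^{n-D'}$ with $D'<D$. ∎

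## 3. Proof of Theorem 1

We add rounding and a stopping rule to the invariant-polytope iteration of [Ro, R1]. Approximate invariant polytopes were used for the joint spectral radius by Protasov [P]. Here Theorem 4 justifies the stopping rule, and a volume argument bounds the running time.

### 3.1 Preprocessing

This step is the usual minimization of a weighted tree automaton.

Start with an empty list of vectors. While some $s\in\mathcal S$, or some product $B(b,b')$ of listed vectors, lies outside the span of the list, append it. This yields a basis $b_1,b_2,\dots$ of the span $E$ of all values. Each $b_i$ is the value of a term with at most $2^{i-1}\le D$ leaves.

Similarly, build a linearly independent list of linear forms on $E$. Start from the rows of $F$, and close the span under $\varphi\mapsto\varphi(B(b_i,\cdot))$ and $\varphi\mapsto\varphi(B(\cdot,b_i))$. Each listed form is a row of $FM_P$, restricted to $E$, for a context with $|P|\le dD$.

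The common kernel $Z$ of these forms satisfies $B(E,Z)+B(Z,E)\subseteq Z$. So the system descends to $E/Z$. For a constant $C$ independent of $T$,

$$C^{-1}\|F[T]\|\le\|[T]\bmod Z\|\le C\max_P\|FM_P[T]\|,\tag{6}$$

where $P$ ranges over the finitely many contexts just found. Since $M_P[T]$ is the value of a term with $|T|+|P|$ leaves, the quotient system has $\lambda$ equal to the original $\rho$. If $E=Z$, output $0$.

Otherwise choose a basis of $E/Z$ among the images of the $b_i$, and write the quotient system in that basis. Normalize it by dividing by an integer $M$ just above the sum of the absolute values of its coefficients. Put $\mu=M^{-2D}$.

All numbers so far have bit length $2^{O(d)}L^{O(1)}$, and Gaussian elimination computes them within the same time bound. It therefore suffices to approximate $\lambda$ for a normalized system with the following property, where $d$ and $D=2^{d-1}$ now refer to the new dimension:

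$$\text{for each }i,\text{ some term has value }c_ie_i\text{ with }c_i\ge\mu.\tag{7}$$

### 3.2 A gap at zero

Let $Q$ be a common denominator of the coefficients of the maps and starting vectors. We claim that

$$\lambda=0\quad\text{or}\quad\lambda\ge\lambda_0:=(20d^2DQ^4)^{-D}.\tag{8}$$

Suppose $\lambda>0$. Among terms with nonzero value and more than $D$ leaves, take one with the least number $n$ of leaves. Both its child subterms have nonzero value, so $D<n\le2D$. Its value has norm at least $Q^{-4D}$. Theorem 4 with $\alpha=\lambda$ gives $Q^{-4D}\le(10d^2)^D(2D)^D\lambda$, which is (8).

### 3.3 A threshold test

Let $\delta=\varepsilon/12$. For a rational $\alpha\in(0,1]$, put $R=(10d^2D/(\alpha\delta))^D$.

**Test$(\alpha)$.** Start with $X=\mathcal S\cup\{\mu e_1,\dots,\mu e_d\}$ and repeat the following steps.

1. Let $K=\operatorname{conv}(X\cup-X)$. Look for $B\in\mathcal B$ and $x,y\in X$ such that $u=B(x,y)/\alpha$ lies outside $(1+8\delta)K$. If there are none, answer LOW.
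2. If $\|u\|>R$, answer HIGH.
3. Round each coordinate of $(1-\delta)u$ down to a multiple of $\delta\mu/d$, and add the resulting vector $v$ to $X$.

**Lemma 7.** The answer LOW implies $\lambda\le(1+8\delta)\alpha$. The answer HIGH implies $\lambda>(1-\delta)\alpha$. Step 3 is executed at most $2d\,\delta^{-d}\log(dR/\mu)$ times.

*Proof.* If the answer is LOW, bilinearity gives $B(K,K)\subseteq(1+8\delta)\alpha K$ for every $B$. As $\mathcal S\subseteq K$, induction gives $[T]\in((1+8\delta)\alpha)^{|T|-1}K$. This proves the first assertion.

The rounding error has $\ell_1$-norm at most $\delta\mu$, so

$$v\in(1-\delta)u+\delta K.\tag{9}$$

Let $H$ be the absolutely convex hull of all vectors $\alpha^{1-|T|}[T]$. It is closed under the maps $B/\alpha$. It contains the initial $X$, by (7) and $\alpha\le1$. By (9) and induction, it contains every $u$ and $v$ that the test produces.

Suppose $\lambda\le(1-\delta)\alpha$. Apply Theorem 4 with parameter $(1-\delta)\alpha$. Since $n^De^{-\delta n}\le(D/(e\delta))^D$ and $e(1-\delta)>1$,

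$$\alpha^{1-n}g(n)\le\Big(\frac{10d^2}{(1-\delta)\alpha}\Big)^Dn^De^{-\delta n}\le R.$$

Then $H$ lies in the ball of radius $R$, so the answer cannot be HIGH.

For the last assertion, let $N_K$ be the norm with unit ball $K$. By (9),

$$N_K(v)>(1-\delta)(1+8\delta)-\delta\ge1+5\delta.$$

Every point of $(1-\delta)v+\delta K$ therefore has $N_K$-norm at least $(1-\delta)(1+5\delta)-\delta>1$. This set is disjoint from $K$ and lies in the next polytope. So step 3 multiplies the volume of $K$ by at least $1+\delta^d$.

Initially $K\supseteq[-\mu/d,\mu/d]^d$. By (9) and step 2, $K\subseteq[-R,R]^d$ throughout. The bound follows from $\log(1+\delta^d)\ge\delta^d/2$. ∎

### 3.4 The algorithm

Put $\alpha_j=(1-\delta)^j$, and run Test$(\alpha_j)$ for $j=0,1,2,\dots$ until one of the following happens.

- The answer is LOW and $(1+8\delta)\alpha_j<\lambda_0$. Output $0$, which is correct by (8).
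- The answer is HIGH. Output $a=\alpha_{j+1}$.

In the second case $a<\lambda\le(1+8\delta)\alpha_{j-1}$. The upper bound comes from the previous answer, or from $\lambda\le1$ if $j=0$. Since $(1+8\delta)/(1-\delta)^2\le1+12\delta$, the output is correct. Multiplying by $M^2$ gives the answer for the original system.

There are $O(\delta^{-1}\log(1/\lambda_0))$ tests. This number and the bit lengths of $\alpha_j$, $R$ and $\mu$ are all $2^{O(d)}(L/\varepsilon)^{O(1)}$, in terms of the original $d$ and $L$. The same holds for the bit length of each added vector, since it is a grid point of norm at most $R$.

By Lemma 7, the number of iterations of a test and the size of $X$ are $(2/\varepsilon)^{O(d)}L^{O(1)}$. Each iteration solves at most $|\mathcal B||X|^2$ linear programs, each in time polynomial in its size. This proves Theorem 1. ∎

**Proof of Corollary 6.** For trees, [R1, §4.1] computes from $\Psi$ a nonnegative integer system with $m(n)=\max_{|T|=n}F[T]$. Its coordinates count the vertex sets leading to each state of a deterministic tree automaton.

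The same construction works for clique-width at most $k$, as noted in [R1, §6]. Any sequence of unary clique-width operations adds the edges between certain pairs of label classes and then relabels. There are finitely many such composite operations, so they can be absorbed into finitely many binary operations and constants. The leaves of the resulting terms are the vertices of the graph. A computable deterministic tree automaton decides $\Psi(X)$ from the term with the leaves in $X$ marked [CE]. Counting markings by state gives one bilinear map per operation and one vector per constant.

Theorem 1 now gives the algorithm. Theorem 4 and (6) give the bound on $m(n)$ with $r=\lfloor2^{d-2}\rfloor$, where $d$ is the number of states. ∎

## 4. Proof of Theorem 2

We use tensor powers, as Blondel and Nesterov [BN] did for the joint spectral radius. Their eigenvalue computation is replaced by a convex minimization, whose search region is bounded by Theorem 4.

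### 4.1 Trimming

Let $s$ be the starting vector. Mark the support of $s$, then repeatedly mark $i$ if $c_{ijl}>0$ for some marked $j,l$. This finds the accessible coordinates. The $m$-th marked coordinate is positive in the value of a term with at most $2^{m-1}$ leaves. Delete the unmarked coordinates.

Every path from $i$ to $j$ in the remaining dependency digraph gives a context $P$ with $(M_P)_{ij}>0$. Delete the coordinates that are not reachable from one read by $F$. This does not change the values of the others. For each remaining $j$ there is a fixed context $P$ with $[T]_j=O(\|FM_P[T]\|)$. Hence $\rho$ is the $\lambda$ of the trimmed system.

A term of height $t$ with nonzero value gives a walk of length $t$. So $\lambda=0$ if the digraph is empty or acyclic. Otherwise a cycle gives arbitrarily large terms with nonzero value.

In that case normalize the system, and let $c\le1$ be the least positive coefficient of $B$ and $s$. A positive coordinate of a term with $n$ leaves is at least $c^{2n-1}$. Therefore $c^2\le\lambda\le1$.

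### 4.2 A convex function

Let $k=8/\varepsilon$. Consider the system with map $\widetilde B=B^{\otimes k}$ and vector $\tilde s=s^{\otimes k}$, in which $T$ has value $[T]^{\otimes k}$. Restrict it to its set $I$ of accessible coordinates, so $|I|\le d^k$. For $y\in\mathbb R^I$, put $Y=(e^{y_i})_{i\in I}$ and

$$\sigma(y)=\max_i\frac{\tilde s_i}{Y_i},\qquad \beta(y)=\max_i\frac{\widetilde B(Y,Y)_i}{Y_i},\qquad f(y)=\log\sigma(y)+\log\beta(y).$$

Both maxima are positive because $\lambda>0$. The function $f$ is convex: $\log\sigma$ is a maximum of affine functions, and $\log\beta$ is a maximum of logarithms of sums of exponentials of affine functions.

Induction on $T$ gives $[T]^{\otimes k}\le\sigma(y)^{|T|}\beta(y)^{|T|-1}Y$ coordinatewise. Hence

$$f(y)\ge k\log\lambda\qquad\text{for all }y.\tag{10}$$

For the converse, put $b=8\lambda^k$ and

$$Y^*=\sum_T b^{1-|T|}[T]^{\otimes k}.$$

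There are at most $4^{n-1}$ terms with $n$ leaves. Theorem 4 with $\alpha=\lambda$ therefore gives

$$Y_i^*\le(10d^2/c^2)^{kD}\sum_{n\ge1}2^{1-n}n^{kD}<\infty.$$

Each $i\in I$ is positive for some term with at most $2^{|I|}$ leaves, and $b\le8$. So

$$Y_i^*\ge(c^{2k}/8)^{2^{|I|}}.$$

Thus $y^*=\log Y^*$ lies in $[-W,W]^I$ for an explicit integer $W$ of bit length $O(d^k+\log k+\log L)$.

Splitting terms at the root gives $Y^*=\tilde s+\widetilde B(Y^*,Y^*)/b$. Hence $\sigma(y^*)\le1$ and $\beta(y^*)\le b$, so

$$f(y^*)\le k\log\lambda+\log8.\tag{11}$$

### 4.3 Minimization

We use the ellipsoid method in the following form [GLS, Theorem 4.3.13]. Suppose a convex function $f:\mathbb R^I\to\mathbb R$ can be evaluated at rational points, to additive error $2^{-t}$, in time polynomial in $t$ and the input length. Then, in time polynomial in that length, $|I|$ and $\log W$, one can find a rational $y$ with $f(y)\le\min_{[-W,W]^I}f+\frac12$.

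Our $f$ can be so evaluated: factor the largest exponential out of each sum and discard negligible summands. By (10) and (11), the resulting point satisfies

$$k\log\lambda\le f(y)\le k\log\lambda+3.$$

Output a rational $a$ between $e^{(f(y)-4)/k}$ and $e^{(f(y)-3)/k}$. Then $a\le\lambda\le e^{4/k}a\le(1+\varepsilon)a$. Undoing the normalization gives the answer for $\rho$. The total time is polynomial in $d^k$, $k$ and $L$. ∎

## 5. Proof of Theorem 3

Given positive integers $a,b,c$ in binary, it is NP-complete to decide whether $ax^2+by=c$ has a solution in natural numbers [MA]. We encode this problem with a rank-one reset matrix, a device used in [BT].

Let $\mathcal M$ be the set of nine monomials $x^iy^j$ with $i+2j\le4$. Put

$$w(x,y,z)=\frac1z\Big((m(x,y))_{m\in\mathcal M},\ (z-m(x,y))_{m\in\mathcal M},\ z\Big)\in\mathbb R^{19}.$$

For bits $p,q$ and $m\in\mathcal M$, we have $m(2x+p,2y+q)=\sum_{m'}\gamma_{m'}m'(x,y)$, with $\gamma_{m'}\ge0$ and $\sum\gamma_{m'}\le81$. Also

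$$81z-\sum\gamma_{m'}m'=\sum\gamma_{m'}(z-m')+\Big(81-\sum\gamma_{m'}\Big)z.$$

So there are nonnegative rational matrices $A_1,\dots,A_4$, one for each $(p,q)$, sending $w(x,y,z)$ to $w(2x+p,2y+q,81z)$. Their products of length $\ell$ send $w_0=w(0,0,1)$ exactly to the vectors $w(x,y,81^\ell)$ with integers $0\le x,y<2^\ell$. All of these lie in $[0,1]^{19}$.

Write $G=1-(ax^2+by-c)^2=\sum_{m\in\mathcal M} G_mm$ and $C=1+\sum|G_m|$. Whenever $G_m<0$, rewrite $G_mm$ as $|G_m|(z-m)-|G_m|z$. This gives a nonnegative row vector $\varphi$ with

$$\varphi\,w(x,y,z)=1+\frac{G(x,y)}{Cz}.$$

Let $A_5=w_0\varphi$. On $\mathbb R^5\times\mathbb R^{19}$, take $s=(e_1,w_0)$ and

$$B\big((u,w),(u',w')\big)=\Big(u_1'\,(0,u_1,u_2,u_3,u_4),\ \sum_{i=1}^5u_i'A_iw\Big).$$

Let $F$ read the last coordinate. In every value, the first part is $0$ or some $e_i$, and the second part is $0$ or a product of the $A_i$ applied to $w_0$. Conversely, $e_i$ is the first part of a term with $i$ leaves. So every such product occurs, at a cost of at most five leaves per factor.

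If the equation has no solution, then $G\le0$ on $\mathbb N^2$. Each use of $A_5$ then returns to a multiple of $w_0$ with coefficient in $[0,1]$. All values are bounded, so $\rho\le1$.

If there is a solution, then $x,y<2^\ell$, where $\ell$ is the bit length of $c$. Some product of $\ell+1$ matrices multiplies $w_0$ by $\theta=1+1/(81^\ell C)$. So $\rho\ge\theta^{1/(5\ell+5)}$.

An $\varepsilon$-approximation with $\log(1/\varepsilon)$ polynomial in the input length distinguishes the two cases. ∎

## 6. Proof of Theorem 5

For a system on a space $E$, an *ideal* is a subspace $I$ with $B(E,I)+B(I,E)\subseteq I$ for all $B\in\mathcal B$. Ideals are invariant under every $M_P$.

**Lemma 8.** Consider a system on a finite-dimensional real or complex space, with ideals $E=I_0\supseteq\dots\supseteq I_h=0$. Let $\theta>0$. Suppose that the map induced by $M_P$ on each $I_{j-1}/I_j$ has norm $O(\theta^{|P|})$, uniformly in $P$. Then $g(n)=O(n^{r_{h-1}}\theta^n)$.

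*Proof.* Rescale $\mathcal S$ so that $\theta=1$. For $h=1$, write $[T]=M_Ps$ by making any leaf the hole.

For $h\ge2$, put $I=I_{h-1}$. Decompose vectors as $x=x'+x''$, with $x''\in I$ and $x'$ in a fixed complement of $I$. Induction applied to $E/I$ gives $\|[T]'\|=O(|T|^{r_{h-2}})$.

Let $x,y$ be values of terms. By bilinearity,

$$B(x,y)''=B(x,y'')+B(x'',y)+\xi,\qquad \xi=B(x',y')''-B(x'',y'')\in I.\tag{12}$$

We bound $\xi$. For $v\in I$, define the seminorms $\nu_1(v)=\|B(v,\cdot)|_I\|$ and $\nu_2(v)=\|B(\cdot,v)|_I\|$. The restriction of $B$ to $I\times I$ factors through $(I/\ker\nu_1)\times(I/\ker\nu_2)$. By finite dimensionality, $\|B(v,w)\|=O(\nu_1(v)\nu_2(w))$ on $I\times I$.

The map $B(x,\cdot)$ comes from a context, so its restriction to $I$ has bounded norm. Subtracting $B(x',\cdot)$ gives $\nu_1(x'')=O(1+\|x'\|)$. Likewise $\nu_2(y'')=O(1+\|y'\|)$. Therefore

$$\|\xi\|=O\big((1+\|x'\|)(1+\|y'\|)\big).$$

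Unrolling (12) gives $[T]''=\sum_u M_{P_u}\xi_u$, summed over all nodes of $T$. Here $P_u$ is $T$ with the subterm at $u$ replaced by a hole, and $\xi_u=s''$ at a leaf labelled $s$. The maps $M_{P_u}$ are uniformly bounded on $I$. So, by (1),

$$\|[T]''\|=O\Big(n+\sum_{u\text{ internal}}(l_um_u)^{r_{h-2}}\Big)=O(n^{r_{h-1}}).\qquad∎$$

**Proof of (a).** The vector $M_P^t[T]$ is the value of a term with $t|P|+|T|$ leaves, and finitely many values span $E$. Hence $\operatorname{sr}(M_P|_E)\le\lambda^{|P|}$.

Conversely, let $\theta$ exceed the supremum, and complexify $E$. The maps $\theta^{-|P|}M_P|_E$, including the identity, form a monoid $\Gamma$ whose elements have spectral radius at most $1$. Take a maximal chain of $\Gamma$-invariant subspaces. Since the values span $E$, these subspaces are ideals.

We apply the classical trace argument on each successive quotient. By Burnside's theorem, an irreducible monoid of complex matrices spans the full matrix algebra. Choose a basis $A_1,A_2,\dots$ of that algebra from the image of $\Gamma$. Every $A$ in the image satisfies $|\operatorname{tr}(AA_i)|\le d$ for all $i$, so the image is bounded. Lemma 8 now gives $\lambda\le\theta$. ∎

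**Proof of (b).** If $\lambda=0$, then $g$ is eventually zero by Theorem 4. So assume $\lambda>0$.

We start with an observation from [B2, B3]. Iterating a context on a term whose $i$-th coordinate is positive gives $(M_P)_{ii}\le\lambda^{|P|}$. If $i,j$ lie in the same component, fix a context $P'$ with $(M_{P'})_{ji}>0$. Then $(M_P)_{ij}(M_{P'})_{ji}\le\lambda^{|P|+|P'|}$, so $(M_P)_{ij}=O(\lambda^{|P|})$.

Define the *level* of a coordinate as the largest number of components met by a path starting there. Let $I_j$ consist of the vectors vanishing on all coordinates of level at most $j$. Levels do not increase along arcs, so the $I_j$ are ideals, with $I_0=\mathbb R^d$ and $I_h=0$.

No path joins two different components of the same level. Thus the map induced by $M_P$ on $I_{j-1}/I_j$ is block diagonal, with one block for each component of level $j$. Its norm is $O(\lambda^{|P|})$ by the observation. Lemma 8 gives the bound, and example (5), in which $h=d$, shows that it is sharp. ∎
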